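\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Linear equations in $B_h$ sets by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Tung's theorem that forbidding a linear equation in more than $2h$ variables saves a constant factor in the Jia--Chen bound for $B_h$ subsets of $\ZZ_N$. The original proof rests on the Fourier pseudorandomness of extremal $B_h$ sets. Ours uses only counting and the Cauchy--Schwarz inequality, and it gives a smaller constant in every case.

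One of the counting estimates also leads to a single short proof of Tung's two other upper bounds, the asymptotic saving for subdivided equations and the chromatic dichotomy for Sidon sets. Its only outside input is the supersaturated form of Roth's theorem for dense sets.
\end{abstract}
\maketitle

\section{Introduction}

A set $S \subset \ZZ_N$ is a \textit{$B_h$ set} if different multisets of $h$ elements of $S$ always have different sums, and a \textit{Sidon set} if it is $B_2$. Write
\[
r \coloneqq \lceil h/2 \rceil, \qquad s \coloneqq \lfloor h/2 \rfloor, \qquad K \coloneqq r!\,s!.
\]
By work of Jia \cite{jia} and Chen \cite{chen}, every $B_h$ set satisfies $|S|^h \le (K+o(1))N$. We consider what more can be said when $S$ avoids an equation
\[
E:\ \sum_{i=1}^k c_i x_i = 0
\]
with nonzero integer coefficients. Say that $S$ is \textit{$E$-free} if every solution to $E$ in $S$ has two equal coordinates.

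\subsection{Linear equations in $B_h$ sets}

When $k \ge 5$ and $\sum_i c_i = 0$, an $E$-free Sidon set has size $o(\sqrt N)$. This is due to Conlon, Fox, Sudakov, and Zhao \cite{cfsz} and Prendiville \cite{prendiville}; see Jing, Pohoata, and Xu \cite{jpx} for a generalization. For $h \ge 3$, the first main result of \cite{tung} saves a constant factor for every sufficiently long equation.

\begin{theorem}[Tung \cite{tung}]\label{thm:tung}
Fix $h \ge 3$ and an equation $E$ in $k > 2h$ variables. Define $\lambda \in (0,1)$ and $D_{h,k} < K^{1/h}$ by
\[
\lambda^{k-2h} = (K/h!)^h (1-\lambda)^{k-h}, \qquad D_{h,k} \coloneqq \bigl(K(1-\lambda)\bigr)^{1/h}.
\]
For $N$ coprime to $c_1 \cdots c_k$, every $E$-free $B_h$ set $S \subset \ZZ_N$ has
\[
|S| \le (D_{h,k}+o(1))N^{1/h}.
\]
\end{theorem}

Tung's proof, the only earlier one we know, first shows that a $B_h$ set near the Jia--Chen bound has small nontrivial Fourier coefficients, as Ortega and Prendiville \cite{op} had shown for Sidon sets. It then counts solutions by Fourier inversion, balancing the main term against an error controlled by this bound and the $2h$-th moment. Our main purpose is to give a proof that needs neither pseudorandomness nor Fourier analysis. It yields the following.

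\begin{theorem}\label{thm:main}
Let $h \ge 2$ and $k > 2h$. Put $K' \coloneqq h!$ if $k = 2h+1$ and $K' \coloneqq K$ otherwise. For $N$ coprime to $c_1 \cdots c_k$, every $E$-free $B_h$ set $S \subset \ZZ_N$ has
\[
\Bigl(\frac1K + \frac1{K'}\Bigr)|S|^h \le \bigl(1 + O_{h,k}(N^{-1/(2h)})\bigr)N.
\]
\end{theorem}

This implies Theorem~\ref{thm:tung} with a strictly smaller constant for all $h$ and $k$, as we check at the end of Section~\ref{sec:linear}. For $k \ge 2h+2$ the constant is $(K/2)^{1/h}$, which $D_{h,k}$ approaches only as $k \to \infty$.

The proof is a weighted pigeonhole argument. Write $E$ as $L = R$, with $h+1$ variables on the left. An energy count shows that the values of $L$ and $R$ are spread over at least about $|S|^h/K$ and $|S|^h/K'$ points respectively. If $S$ is $E$-free then the two distributions barely overlap, and both must fit into $\ZZ_N$. The key point is to use the energy of sums of $h+1$ elements, in which the Jia--Chen constant $K$ appears directly. The energy of sums of $h$ elements only sees the larger constant $h!$.

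\subsection{Subdivisions and chromatic thresholds}

Call an equation an \textit{$\ell$-subdivision} if its variables split into blocks of size $\ell$ with a common coefficient on each block. Let $\chi(\ZZ_N,S)$ be the chromatic number of the graph on $\ZZ_N$ joining distinct $u,v$ whenever $u-v \in S \cup (-S)$. Two further upper bounds are proved in \cite{tung}, by separate arguments. Both are cases of the next statement.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $h \ge 2$ and $\ell \ge h/2$ be integers. Suppose that for some $I \subseteq [k]$ with $|I| > 2h$ and $\sum_{i \in I} c_i = 0$, the equation $\sum_{i \in I} c_i x_i = 0$ is an $\ell$-subdivision. Given $\eps > 0$, there is $C = C(\eps,h,E)$ such that every $E$-free $B_h$ set $S \subset \ZZ_N$ with $|S| \ge \eps N^{1/h}$ satisfies
\[
\chi(\ZZ_N,S) \le C.
\]
If $I = [k]$, then no such set exists for $N > C$.
\end{theorem}

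Taking $\ell = h$ and $I = [k]$ gives Tung's bound $|S| = o(N^{1/h})$ for zero-sum $h$-subdivisions in at least $3h$ variables. Taking $h = 2$ and $\ell = 1$ gives Tung's Sidon dichotomy, without its coprimality assumption. That dichotomy is modelled on a theorem of Liu, Wu, Yang, and Zhang \cite{lwyz} for dense sets, and its proof in \cite{tung} invokes Prendiville's counting theorem for Sidon sets \cite{prendiville}. We avoid this input, because a largest class of the coloring already supplies the smoothing needed to pass to a dense set. The constructions in \cite{tung} are not revisited here.

\subsection{Some remaining questions}

Tung asks whether $|S| = o(N^{1/h})$ for every $E$-free $B_h$ set when $k > 2h$ and $\sum_i c_i = 0$. We do not settle this. Without the zero-sum condition, there is an obstacle to lowering the constant $(K/2)^{1/h}$. For odd $k$, the map $x \mapsto 2x+1$ sends any $B_h$ set in $\ZZ_M$ to a $B_h$ set in $\ZZ_{2M}$ with no solution to $x_1+\dots+x_k = 0$. A smaller constant for this equation would therefore improve the Jia--Chen bound itself.

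\subsection{Notation and conventions}

From now on $S \subset \ZZ_N$ is a $B_h$ set of size $n \ge 1$, and $X_1,X_2,\dots$ are independent uniform elements of $S$. For a random element $U$ of $\ZZ_N$ we write $U'$ for an independent copy, and define its \textit{energy} by
\[
\kappa(U) \coloneqq \PP(U = U') = \sum_{t \in \ZZ_N} \PP(U = t)^2.
\]
Set $p_m \coloneqq \kappa(X_1+\dots+X_m)$. A \textit{form} in $m$ variables is a linear combination of $m$ independent uniform elements of $S$ whose coefficients are units of $\ZZ_N$. Finally, $[k] \coloneqq \{1,\dots,k\}$ and $e_N(x) \coloneqq e^{2\pi i x/N}$.

\section{Energy estimates}\label{sec:energy}

For independent $U,V$ and any $t \in \ZZ_N$,
\begin{equation}\label{eq:cs}
\PP(U - V = t) \le \sqrt{\kappa(U)\kappa(V)}, \qquad \kappa(U+V) \le \kappa(U).
\end{equation}
The first inequality is Cauchy--Schwarz. The second follows by conditioning on $V,V'$ and applying the first to $U,U'$. Also, a sum of $m \le h$ elements of $S$ determines its terms up to order, so
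\begin{equation}\label{eq:small}
p_m \le m!\,n^{-m} \qquad (m \le h).
\end{equation}

The first lemma removes the coefficients. It is a standard consequence of H\"older's inequality in Fourier space. We prove it directly, by the doubling argument familiar from chessboard estimates \cite{fils}.

\begin{lemma}[Comparison]\label{lem:compare}
Every form in $m$ variables has energy at most $p_m$.
\end{lemma}

\begin{proof}
Let $\rho$ be the largest probability with which a form in $2m$ variables vanishes. Every form $U$ in $m$ variables has $\kappa(U) = \PP(U-U'=0) \le \rho$, so it suffices to show that $\rho = p_m$.

Choose a form attaining $\rho$ for which the number $j$ of coefficients in $\{1,-1\}$ is as large as possible. Scaling by a unit shows that $j \ge 1$. List those coefficients first and write the form as $U - V$, where $U$ contains the first $m$ variables. By \eqref{eq:cs} we have $\rho \le \sqrt{\kappa(U)\kappa(V)}$, which forces $\kappa(U) = \rho$. So $U - U'$ also attains $\rho$, and the choice of $j$ gives $2\min(j,m) \le j$. Hence all coefficients of $U$ are $\pm1$. Exchanging each variable of coefficient $-1$ with its copy in $U'$ shows that $\kappa(U) = p_m$.
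\end{proof}

The second lemma rests on the uniqueness of signed sums. The same fact underlies the Jia--Chen bound and the pseudorandomness estimate in \cite{tung}.

\begin{lemma}[Energy of long sums]\label{lem:long}
If $W$ is independent of $(X_1,\dots,X_r)$, then
\[
\kappa(X_1+\dots+X_r+W) \le \frac{K}{n^h} + \frac{rs}{n}\,\kappa(X_1+\dots+X_{r-1}+W).
\]
In particular, $p_m \le (K + O_h(1/n))\,n^{-h}$ for every $m \ge h+1$.
\end{lemma}

\begin{proof}
We must bound the probability that
\[
X_1+\dots+X_r+W = X_1'+\dots+X_r'+W'.
\]
For given $i \le r$ and $j \le s$, this holds together with $X_i = X_j'$ with probability $n^{-1}\kappa(X_1+\dots+X_{r-1}+W)$, as the equal terms cancel. These outcomes account for the second term.

For the other outcomes, condition on everything except the $h$ variables $X_1,\dots,X_r$ and $X_1',\dots,X_s'$. It suffices to show that for each $t$, at most $K$ pairs $(x,y) \in S^r \times S^s$ satisfy $\sum x_i - \sum y_j = t$ with no $x_i$ equal to any $y_j$. If $(x,y)$ and $(\tilde x,\tilde y)$ are two such pairs, then
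\[
\sum x_i + \sum \tilde y_j = \sum \tilde x_i + \sum y_j,
\]
so the two sides have the same multiset of $h$ terms. As no $x_i$ occurs in $y$, the tuple $\tilde x$ is a permutation of $x$, and then $\tilde y$ is a permutation of $y$. This leaves at most $r!\,s! = K$ pairs.

Taking $W = X_{r+1}+\dots+X_{h+1}$ gives $p_{h+1} \le Kn^{-h} + rs\,p_h/n$. The last assertion follows from \eqref{eq:small}, since $p_m$ is nonincreasing by \eqref{eq:cs}.
\end{proof}

\section{Linear equations in $B_h$ sets}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Implied constants depend only on $h$ and $k$. Consider the independent forms
\[
L \coloneqq \sum_{i \le h+1} c_i X_i, \qquad R \coloneqq -\sum_{i > h+1} c_i X_i.
\]
Here $R$ has $h$ variables if $k = 2h+1$, and at least $h+1$ otherwise. By the two lemmas and \eqref{eq:small},
\[
\kappa(L) \le (K+O(1/n))\,n^{-h}, \qquad \kappa(R) \le (K'+O(1/n))\,n^{-h}.
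\]

Since $S$ is $E$-free, $L = R$ implies that $X_i = X_j$ for some $i < j$. Each such coincidence has probability $1/n$. Given $i$ and $j$, choose $2h-1$ other variables and condition on all the rest. The equation $L = R$ becomes $U - V = t$, where $U$ and $V$ are independent forms in $h$ and $h-1$ variables. So \eqref{eq:cs}, \eqref{eq:small}, and Lemma~\ref{lem:compare} give
\begin{equation}\label{eq:overlap}
\PP(L = R) \le \binom k2 \frac{\sqrt{p_h\,p_{h-1}}}{n} = O(n^{-h-1/2}).
\end{equation}

Now let $w(t) \coloneqq \PP(L=t)/K + \PP(R=t)/K'$, whose sum over $\ZZ_N$ is $\theta \coloneqq 1/K + 1/K'$. By Cauchy--Schwarz,
\[
\frac{\theta^2}{N} \le \sum_t w(t)^2
= \frac{\kappa(L)}{K^2} + \frac{\kappa(R)}{(K')^2} + \frac{2\,\PP(L=R)}{KK'}
\le \frac{\theta + O(n^{-1/2})}{n^h}.
\]
Thus $\theta n^h \le (1+O(n^{-1/2}))N$. Either $\theta n^h \le N$ or $n^{-1/2} = O(N^{-1/(2h)})$, and the theorem follows in both cases.
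\end{proof}

The bound \eqref{eq:overlap} is the usual count of degenerate solutions, obtained by Fourier analysis in \cite{prendiville,tung}. It is the only place where $E$-freeness is used, so the same leading constant holds for sets with $o(n^{k-h})$ solutions.

\begin{proof}[Proof of Theorem~\ref{thm:tung}]
Put $\alpha \coloneqq D_{h,k}^h = K(1-\lambda)$, so that $\alpha < K \le h!$. Dividing the equation for $\lambda$ by $(1-\lambda)^{k-2h}$ gives
\[
(K/\alpha - 1)^{k-2h} = (\alpha/h!)^h < K/h! \le 1.
\]
Hence $K/\alpha - 1$ is less than $K/h!$ if $k = 2h+1$, and less than $1$ in all cases. That is, $1/\alpha < 1/K + 1/K'$, so Theorem~\ref{thm:main} gives the required bound with a smaller constant.
\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

This section uses the following supersaturated form of Roth's theorem.

\begin{theorem}[Varnavides \cite{varnavides}, Frankl--Graham--R\"odl \cite{fgr}]\label{thm:var}
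Let $d_1,\dots,d_q$ be nonzero integers with sum zero, where $q \ge 2$, and let $\beta > 0$. There is $\sigma = \sigma(\beta,d_1,\dots,d_q) \in (0,1]$ such that, for all $N$, every $A \subset \ZZ_N$ with $|A| \ge \beta N$ contains at least $\sigma N^{q-1}$ solutions to $\sum_j d_j a_j = 0$.
\end{theorem}

The cited results concern $q \ge 3$ and subsets of a long interval $[N]$, and they pass to $\ZZ_N$ on taking representatives. When $q = 2$ or $N$ is bounded, the constant solutions suffice.

The coloring by large Fourier coefficients below comes from \cite{lwyz} and is also used in \cite{tung}. Smoothing a sparse set until it has bounded $L^2$ norm is an idea of Helfgott and de Roton \cite{hdr}, brought to Sidon sets by Prendiville \cite{prendiville}. Applying Theorem~\ref{thm:var} to sums over blocks is from \cite{tung}. The saving here is that one estimate, \eqref{eq:period}, both undoes the smoothing and absorbs the variables outside $I$.

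\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We may assume that $N$ is large in terms of $\eps$, $h$, and $E$, since bounded $N$ is covered by enlarging $C$. Relabel so that $I = [m]$, and let $d_1,\dots,d_q$ be the coefficients of the blocks of $I$, which sum to zero. Set
\[
H \coloneqq \sum_{i=1}^k |c_i|, \qquad \Lambda \coloneqq H\,h!\,\eps^{-h}, \qquad
\delta \coloneqq 2^{-q}\sigma\Bigl(\frac1{8\Lambda},d_1,\dots,d_q\Bigr), \qquad
\eta \coloneqq \frac{\delta}{4H\Lambda}.
\]
With $\phi(\xi) \coloneqq \EE\, e_N(\xi X_1)$, Fourier inversion gives
\[
F(y) \coloneqq N\,\PP\Bigl(\sum_{i \le m} c_iX_i = y\Bigr) = \sum_{\xi \in \ZZ_N} e_N(-\xi y)\prod_{i \le m}\phi(c_i\xi).
\]
Let $g(\xi) \coloneqq \max_{i \le m}|\phi(c_i\xi)| \le 1$. Multiplication by $c_i$ is at most $|c_i|$-to-one on $\ZZ_N$, so by Parseval and \eqref{eq:small},
\begin{equation}\label{eq:moment}
1 \le \sum_\xi g(\xi)^{2h} \le H\sum_\xi |\phi(\xi)|^{2h} = HNp_h \le \Lambda.
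\end{equation}

\textbf{The coloring.} Cut the unit circle into $\lceil 2\pi/\eta\rceil$ equal arcs. Color $x \in \ZZ_N$ by recording, for each $\xi$ with $g(\xi) > \eta$, the arc containing $e_N(\xi x)$. There are at most $\Lambda\eta^{-2h}$ such $\xi$, so the number of colors is at most some $M = M(\eps,h,E)$. Let $P = -P$ be the set of differences of two points of the same color. For $z \in P$ we have $g(\xi)\,|e_N(\xi z)-1| \le 2\eta$ for every $\xi$. Since $m \ge 2h+1$, \eqref{eq:moment} yields
\begin{equation}\label{eq:period}
|F(y+z) - F(y)| \le 2\eta\Lambda = \frac{\delta}{2H} \qquad (y \in \ZZ_N,\ z \in P).
\end{equation}

\textbf{A large value of $F$.} Let $Z$ be uniform on a largest color class and independent of the $X_i$, so that $\kappa(Z) \le M/N$. Put $U \coloneqq X_1+\dots+X_\ell+Z$. As $\ell \ge r$ and $N$ is large, Lemma~\ref{lem:long} and \eqref{eq:cs} give
\[
\kappa(U) \le \frac{K}{n^h} + \frac{rsM}{nN} \le \frac{2\Lambda}{N}.
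\]
The set $A \coloneqq \{t : \PP(U=t) \ge 1/(2N)\}$ has $\PP(U \in A) \ge 1/2$, so $|A| \ge N/(8\Lambda)$ by Cauchy--Schwarz. For independent copies $(U_j,Z_j)$ of $(U,Z)$, Theorem~\ref{thm:var} now gives
\[
\EE\, F\Bigl(-\sum_j d_jZ_j\Bigr) = N\,\PP\Bigl(\sum_j d_jU_j = 0\Bigr) \ge N \cdot \frac{\sigma N^{q-1}}{(2N)^q} = \delta.
\]
Hence there are $z_1,\dots,z_q$ of one color such that $F(y_0) \ge \delta$, where
\[
y_0 \coloneqq -\sum_j d_jz_j = -\sum_j d_j(z_j - z_1).
\]

\textbf{Degrees within a color class.} Suppose that $S \cap P$ contains $k-m$ distinct elements $x_{m+1},\dots,x_k$, which is automatic if $m = k$. Let $y \coloneqq -\sum_{i>m}c_ix_i$. Then $y - y_0$ is a sum of at most $H$ elements of $P$, so $F(y) \ge \delta/2$ by \eqref{eq:period}.

On the other hand, $S$ is $E$-free, so $\sum_{i \le m}c_iX_i = y$ forces two entries of the list $X_1,\dots,X_m,x_{m+1},\dots,x_k$ to coincide. Each coincidence has probability at most $1/n$ and leaves at least $2h-1$ of the $X_i$ uninvolved. Condition on all but $2h-1$ uninvolved variables. Fourier inversion, H\"older's inequality, and \eqref{eq:moment} then give
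\[
F(y) \le \frac{k^2}{n}\sum_\xi g(\xi)^{2h-1} \le \frac{k^2\Lambda N^{1/(2h)}}{n} \le \frac{k^2\Lambda}{\eps}\,N^{-1/(2h)},
\]
a contradiction for large $N$.

Thus $m < k$, which proves the assertion about $I = [k]$, and $|S \cap P| < k-m$. Each color class therefore induces a subgraph of maximum degree less than $2k$. Coloring these subgraphs greedily with disjoint palettes gives $\chi(\ZZ_N,S) \le 2kM$.
\end{proof}

\end{document}
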